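\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}
\newcommand{\Dir}{D^{\rightarrow}}

\begin{document}
\title{Steinitz Theorems for Orthogonal Polyhedra\\ by Stacking Staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Eppstein and Mumford proved that a graph is the skeleton of an $xyz$ polyhedron if and only if it is cubic, bipartite, planar and 3-connected. We give a short proof that builds the polyhedron directly, as a stack of staircase-shaped slabs, from a single $st$-numbering. It uses no reduction rules and no decomposition along separating triangles. The same construction, applied to a directed $st$-numbering, yields their characterization of corner polyhedra, and one gluing operation then yields their characterization of all simple orthogonal polyhedra. For $xyz$ polyhedra and corner polyhedra the construction takes deterministic linear time.
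\end{abstract}

\section{Introduction}

By Steinitz's theorem~\cite{Ste}, the graphs of convex polyhedra are the 3-connected planar graphs, also called \emph{polyhedral} graphs. Eppstein and Mumford~\cite{EM} found counterparts of this theorem for polyhedra with axis-parallel edges. A \emph{simple orthogonal polyhedron} is bounded by a topological sphere, has simple polygons as faces, and has at each vertex exactly three edges, one parallel to each axis. It is an \emph{$xyz$ polyhedron} if no axis-parallel line contains more than two vertices, and \emph{singly-intersecting} if any two faces that meet do so in a single segment. It is a \emph{corner polyhedron} if only three faces, the \emph{back faces}, have outward normals in negative coordinate directions. The common vertex of these three faces is the \emph{hidden vertex}.

We give new proofs of the three characterizations in~\cite{EM}:
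\begin{itemize}
\item Their main theorem, that $xyz$ polyhedra realize precisely the bipartite cubic polyhedral graphs (Theorem~\ref{thm:xyz}). We show in addition that all horizontal cross-sections can be made staircase polygons.
\item The characterization of corner polyhedra by cycle covers and by the parity of separating triangles in the dual (Theorem~\ref{thm:corner}).
\item The characterization of simple orthogonal polyhedra by their two-vertex cuts (Theorem~\ref{thm:simple}).
\end{itemize}

The original proof treats corner polyhedra first and assembles $xyz$ polyhedra from them. We reverse this order. If horizontal faces may point either up or down, then \emph{any} $st$-numbering of those faces can serve as their heights, and the other two coordinates can be chosen greedily. Separating triangles matter only when we ask that the faces point up.

The sections below state the results and outline the arguments; the complete proofs are in the appendices. The main theorem needs only Appendices I and~II, which assume nothing beyond textbook facts on planar graphs.

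\section{Related work}

Eppstein~\cite{Epp} showed that giving the faces of a bipartite cubic polyhedral graph arbitrary distinct coordinates produces an axis-parallel drawing, possibly with crossings. To avoid crossings, Eppstein and Mumford~\cite{EM} cut the dual triangulation into 4-connected pieces and find a cycle cover of each piece by an induction with four reduction rules. They convert each cover into a regular edge labeling, derive a corner polyhedron from three $st$-numberings, and glue the results together.

Felsner, Knauer and Ueckerdt~\cite{FKU} replace that induction by a counting argument for an orientation with prescribed outdegrees. They then pass through a Schnyder wood to an orthogonal surface, and patch such surfaces together at the separating triangles that obstruct the orientation. They also point out a further route through work of Gon\c{c}alves~\cite{Gon} on segment representations. Our proof of the main theorem needs neither the cycle cover nor an equivalent orientation, and it has no patching step.

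The closest precursor of our approach is due to Fusy, Narmanli and Schaeffer~\cite{FNS}. In order to count corner polyhedra, they delete one color class of the dual triangulation and encode a polyhedron by a bipolar orientation of the remaining graph, subject to a condition on each face. They rely on~\cite{EM} for existence and geometric realization. We use the same graph, which is a ``monochromatic subgraph'' of~\cite{EM}, and their face condition reappears in Lemma~\ref{lem:up}. What we add is that $xyz$ polyhedra need no such condition, and that a directed $st$-numbering enforces it when it is wanted.

Several other ingredients are borrowed. The $st$-numbering is due to Lempel, Even and Cederbaum~\cite{LEC}, and its directed version to Plehn~\cite{Ple} and Cheriyan and Reif~\cite{CR}; we include a proof for completeness. The digraph we apply it to is one of the three that Tutte~\cite{Tut} associates with a bipartite cubic map. Sweeping a plane graph face by face is familiar from visibility representations~\cite{RT,TT}, and our two coordinate lists resemble those of dominance drawings~\cite{DTT}. Property~(B) in Appendix~II corresponds to the ``fat double staircases'' of~\cite{EM}. Finally, the count in Lemma~\ref{lem:count} and the splitting and gluing in Appendix~IV follow~\cite{EM}, and Lemma~\ref{lem:cover} rederives their cycle cover using orthogonal surfaces as in~\cite{FKU}.

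\section{$xyz$ polyhedra and stacks of staircases}

A \emph{staircase polygon} is bounded by a curve that goes from the origin up the $y$-axis, then alternately right and down until it reaches the $x$-axis, and then back along that axis. A \emph{staircase stack} is a solid $\bigcup_{i=1}^m Q_i\times[i-1,i]$ in which each $Q_i$ is a staircase polygon. The $Q_i$ need not be nested.

\begin{theorem}\label{thm:xyz}
For an $n$-vertex graph $G$, these conditions are equivalent:
\begin{enumerate}
\item $G$ is cubic, bipartite, planar and 3-connected.
\item $G$ is the graph of an $xyz$ polyhedron.
\item $G$ is the graph of a singly-intersecting simple orthogonal polyhedron.
\end{enumerate}
When they hold, the polyhedron can be taken to be a staircase stack with integer coordinates in $[0,n/4-1]$.
\end{theorem}

To build the polyhedron we 3-color the faces of $G$. One color class will be horizontal, and the other two will be vertical walls. The adjacencies between walls form a plane bipartite graph $H$, whose faces correspond to the horizontal faces. An $st$-numbering of the dual of $H$ sweeps a cycle across $H$, one face at a time, and the successive cycles will be the cross-sections. Each step replaces a path of walls by a path whose inner walls have not yet been used, so we are free to choose their coordinates. We put them as early in the coordinate order as the staircase shape permits. The old and new paths then cannot cross, so they bound a simple polygon, which is the horizontal face at that height. Appendices I and~II give the details.

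\section{Corner polyhedra and rooted cycle covers}

Let $G$ be a 2-connected bipartite cubic plane graph with a chosen vertex $h$, and let $\Delta$ be its dual triangulation. The \emph{root} is the face of $\Delta$ dual to $h$. A vertex of $G$, or its dual triangle, is \emph{white} if it is on the same side of the bipartition as $h$, and \emph{black} otherwise. A \emph{rooted cycle cover} is a set of edges of $\Delta$, exactly one from each white triangle other than the root, in which the three root vertices have degree zero and all other vertices have degree two.

The \emph{inside} of a cycle of $\Delta$ is the side not containing the root. A \emph{separating triangle} is a 3-cycle with vertices on both sides. The faces inside it along its three edges have a common color (see Appendix~III). It is \emph{even} if they are white and \emph{odd} if they are black.

\begin{theorem}\label{thm:corner}
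For a graph $G$ with a vertex $h$, these conditions are equivalent:
\begin{enumerate}
\item $G$ is the graph of a corner polyhedron with hidden vertex $h$.
\item $G$ is bipartite, cubic and polyhedral, and its dual has a rooted cycle cover.
\item $G$ is bipartite, cubic and polyhedral, and every separating triangle of its dual is odd.
\end{enumerate}
In particular they hold, for every $h$, when $G$ is a bipartite cubic polyhedral graph whose dual is 4-connected.
\end{theorem}

For the main implication, from 3 to~1, we direct each edge of the dual of $H$ from its black side to its white side. If every intermediate face has both an earlier and a later out-neighbor, then the staircases shrink as the height increases and the stack is a corner polyhedron. The only obstacle to such an order is a set of faces with at most one out-neighbor, and the boundary of such a set exhibits an even separating triangle. Appendix~III contains the proof.

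\section{Simple orthogonal polyhedra}

When we count the components left by deleting two vertices, each edge joining those vertices counts as a component.

\begin{theorem}\label{thm:simple}
For a simple graph $G$, these conditions are equivalent:
\begin{enumerate}
\item $G$ is cubic and 2-connected, and each of its triconnected components is an even cycle or a bipartite polyhedral graph.
\item $G$ is cubic, bipartite and planar, and deleting two vertices never leaves more than two components.
\item $G$ is the graph of a simple orthogonal polyhedron.
\end{enumerate}
\end{theorem}

Condition 2 amounts to saying that no two vertices lie on the same three faces. This is necessary because three perpendicular planes have only one common point. For sufficiency we split off a 3-connected piece at a two-edge cut and attach a small staircase stack for it along an edge of the remaining polyhedron (Appendix~IV).

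\section{Algorithms}

The proofs of Theorems \ref{thm:xyz} and~\ref{thm:corner} give the following algorithm.
\begin{enumerate}
\item Embed $G$, 3-color its faces, and form $H$.
\item Compute an $st$-numbering of the dual of $H$, a directed one if a corner polyhedron is wanted. This gives the $z$-coordinates.
\item Visit the faces of $H$ in this order, inserting each new vertex into one of two linked lists. Positions in the lists give the $x$- and $y$-coordinates.
\end{enumerate}

\begin{theorem}\label{thm:alg}
A representation of an $n$-vertex graph as an $xyz$ polyhedron, or as a corner polyhedron with a specified hidden vertex, can be constructed in deterministic $O(n)$ time whenever it exists.
\end{theorem}

The bounds in~\cite{EM} are $O(n)$ in expectation and $O(n(\log\log n)^2/\log\log\log n)$ deterministically. Our analysis is in Appendix~V.

\section{Conclusions}

One sweep produces both $xyz$ polyhedra and corner polyhedra. It also bears on two questions from~\cite{EM}, and leaves part of each open.
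\begin{itemize}
\item Eppstein and Mumford asked which graphs belong to the orthostacks of Biedl et al.~\cite{Bie}. Staircase stacks are orthostacks, so every graph of an $xyz$ polyhedron does. Which of the graphs in Theorem~\ref{thm:simple} that are not 3-connected also do?
\item They asked for a simple deterministic linear-time algorithm for cycle covers. Theorem~\ref{thm:alg} and Lemma~\ref{lem:cover} achieve this running time, but through a general algorithm for directed $st$-numbering. Does planarity allow a more elementary one?
\end{itemize}

\section*{Appendix I: Eulerian triangulations and sweeps}

Plane graphs are drawn on the sphere. We use the following standard facts.
\begin{itemize}
\item The vertex connectivity and edge connectivity of a simple cubic graph are equal.
\item A plane graph is 2-connected if and only if every face is bounded by a cycle.
\item The cycles of a connected plane graph correspond to the edge cuts of its dual that have both sides connected.
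\item A plane triangulation with all degrees even is 3-colorable~\cite{Hea}.
\end{itemize}

Let $G$ be a bipartite cubic polyhedral graph. Its dual $\Delta$ is a simple triangulation with even degrees; let $X,Y,Z$ be its color classes. Deleting $Z$ leaves a plane bipartite graph $H$. Each $f\in Z$ gives one face of $H$, bounded by the cycle $\partial f$ of its neighbors, and we identify $f$ with this face. Let $D$ be the dual of $H$, a multigraph on $Z$. A triangle of $\Delta$ consists of an edge of $H$ and an incident face, so $G$ has the following description.
\begin{itemize}
\item[($*$)] The vertices of $G$ are the pairs $(e,f)$ with $e$ an edge of $\partial f$. Two pairs are adjacent if they have the same edge $e$, or if they have the same face $f$ and their edges are consecutive on $\partial f$.
\end{itemize}

Fix any vertex $h$ of $G$, and let its dual triangle have vertices $s\in X$, $t\in Y$ and $\bot\in Z$. Let $\top$ be the face of $H$ on the other side of the edge $st$. We call $\bot$ and $\top$ the \emph{terminals}. A \emph{sweep} is an order $\bot=f_0,f_1,\dots,f_m=\top$ of $Z$ in which every nonterminal has an earlier and a later neighbor in $D$; that is, an $st$-numbering of $D$. We prove existence in the directed form, which Appendix~III will also use. An \emph{exit} of a vertex set $S$ in a digraph is a vertex outside $S$ that receives an arc from $S$.

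\begin{lemma}[cf.~\cite{Ple,CR}]\label{lem:order}
Let $A$ be a digraph with two terminals $\bot,\top$, in which every nonempty set of nonterminals has at least two exits. Then its vertices can be ordered from $\bot$ to $\top$ so that every nonterminal has an earlier and a later out-neighbor.
\end{lemma}

\begin{proof}
We grow an initial segment $I$ of the order, keeping the property that every vertex of $A-I$ can reach $\top$ in $A-I$. This holds for $I=\{\bot\}$, since the set of vertices violating it has no exit except possibly $\bot$.

Call a nonterminal outside $I$ a \emph{candidate} if it has an arc into $I$. While nonterminals remain outside $I$ there is a candidate, since $\top$ cannot be their only exit. For a candidate $v$, let $S(v)$ be the set of vertices of $A-I-v$ that cannot reach $\top$ in that graph, and choose $v$ with $S(v)$ smallest.

All exits of $S(v)$ lie in $I\cup\{v\}$, so if $S(v)$ is nonempty it contains a candidate $w$. No path to $\top$ in $A-I-v$ uses $w$, and hence neither does a simple path from $v$ to $\top$ in $A-I$. Thus $S(w)\subseteq S(v)\setminus\{w\}$, contrary to the choice of $v$. So $S(v)$ is empty and we may append $v$ to $I$. It has an earlier out-neighbor, and the next vertex on its path to $\top$ will be a later one.
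\end{proof}

\begin{corollary}\label{cor:sweep}
A sweep exists.
\end{corollary}

\begin{proof}
For each $f\in Z$ the other faces of $H$ tile a disk, so $D-f$ is connected, and it contains a terminal. Hence every nonempty set of nonterminals has at least two neighbors outside it. Apply Lemma~\ref{lem:order} with each edge of $D$ directed both ways.
\end{proof}

Given a sweep, for $1\le i\le m$ let $C_i$ consist of the edges of $H$ that separate $\{f_0,\dots,f_{i-1}\}$ from $\{f_i,\dots,f_m\}$. Thus $C_1=\partial f_0$ and $C_m=\partial f_m$. If the first and last faces incident to a vertex or edge of $H$ are $f_j$ and $f_k$, then it belongs to $C_i$ exactly when $j<i\le k$.

\begin{lemma}\label{lem:theta}
Each $C_i$ is a cycle through $st$. For $0<i<m$ there are three internally disjoint paths $K_i,L_i,R_i$ with the same two ends such that
\[
C_i=K_i\cup L_i,\qquad C_{i+1}=K_i\cup R_i,\qquad \partial f_i=L_i\cup R_i .
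\]
The edge $st$ lies in $K_i$, and the inner vertices of $R_i$ are the vertices whose first incident face is $f_i$.
\end{lemma}

\begin{proof}
Every initial or final segment of the sweep is connected in $D$, so $C_i$ is a cycle. It contains $st$, which separates $f_0$ from $f_m$. The plane graph $C_i\cup\partial f_i\cup C_{i+1}$ has three faces: the union of the faces before $f_i$, the face $f_i$, and the union of the faces after it. They are bounded by the three cycles. This graph is therefore 2-connected and, having three faces, is a cycle with one ear. This gives the three paths. The inner vertices of $R_i$ are those on $\partial f_i$ but not on $C_i$, which proves the last claim.
\end{proof}

\section*{Appendix II: From sweeps to $xyz$ polyhedra}

Fix any sweep. Direct the path $\Pi_i=C_i-st$ from $s$ to $t$, and let $L_i$ and $R_i$ run from $u_i$ to $v_i$. We arrange $X$ and $Y$ in two lists. Initially these hold the $X$-vertices of $\Pi_1$ in path order and the $Y$-vertices of $\Pi_1$ in reverse path order. Then, for $i=1,\dots,m-1$:
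\begin{itemize}
\item Find the last $X$-vertex of $\Pi_i$ at or before $u_i$. Immediately after it in the $X$-list, insert the inner $X$-vertices of $R_i$ in path order.
\item Find the first $Y$-vertex of $\Pi_i$ at or after $v_i$. Immediately after it in the $Y$-list, insert the inner $Y$-vertices of $R_i$ in reverse path order.
\end{itemize}
By Lemma~\ref{lem:theta}, each vertex $w$ of $H$ is listed exactly once. Its \emph{value} $c(w)$ is its final position, counted from zero, so $c(s)=c(t)=0$. Insertions preserve the order of existing entries, so induction on $i$ gives:
\begin{itemize}
\item[(A)] Along each $\Pi_i$, the values of $X$-vertices increase and the values of $Y$-vertices decrease.
\item[(B)] Each inner vertex of $R_i$ has a smaller value than each inner vertex of $L_i$ in the same class.
\end{itemize}

To an edge $xy$ of $H$, with $x\in X$ and $y\in Y$, assign the point $p(xy)=(c(x),c(y))$. A cycle $C$ of $H$ then gives a closed orthogonal curve $p(C)$ with a corner for each edge of $C$ and a \emph{side} for each vertex. The side of $x\in X$ is vertical, has abscissa $c(x)$, and runs between the values of the two neighbors of $x$ on $C$. The sides of $Y$-vertices are horizontal in the same way.

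\begin{lemma}\label{lem:polygons}
Each $p(C_i)$ bounds a staircase polygon $Q_i$, and each $p(\partial f_i)$ bounds a simple polygon $F_i$.
\end{lemma}

\begin{proof}
The first claim is (A), and it also covers $F_0=Q_1$ and $F_m=Q_m$. Let $0<i<m$. Parallel sides of $p(\partial f_i)$ lie on different lines. Suppose that the sides of $x\in X$ and $y\in Y$ meet although $x$ and $y$ are not consecutive on $\partial f_i$. Then $c(x)$ is strictly between the values of the two neighbors of $y$ on this cycle, and $c(y)$ is strictly between those of the two neighbors of $x$.

By (A), each of $u_i$ and $v_i$ has an extreme value among the vertices of its class on $\partial f_i$, so neither is $x$ or $y$. Also by (A), $x$ and $y$ cannot both be on $L_i$ or both on $R_i$, since the neighbors of $x$ are successive $Y$-vertices of its path.

Suppose $x$ is on $R_i$ and $y$ on $L_i$. One neighbor of $x$ has a larger value than $y$. By (A) and (B) this neighbor can only be $u_i$, so $u_i\in Y$. One neighbor of $y$ has a smaller value than $x$. This too can only be $u_i$, so $u_i\in X$, a contradiction. If $x$ is on $L_i$ and $y$ on $R_i$, the same reasoning puts $v_i$ in both classes.
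\end{proof}

\begin{lemma}\label{lem:stack}
The stack $P=\bigcup_{i=1}^m Q_i\times[i-1,i]$ is a simple orthogonal polyhedron with graph $G$. The vertex dual to the triangle $xyf_i$ is at $(c(x),c(y),i)$.
\end{lemma}

\begin{proof}
Let $0<i<m$. The sides of $u_i$ in $p(C_i)$ and $p(C_{i+1})$ leave the same point in the same direction. So one properly contains the other, and their difference is the side of $u_i$ in $p(\partial f_i)$. The same holds for $v_i$. Let $\kappa$ be the arc made of the shorter side of $u_i$, the shorter side of $v_i$, and the sides of the inner vertices of $K_i$. Then
\begin{equation}\label{eq:theta}
p(C_i)=\kappa\cup\lambda,\qquad p(C_{i+1})=\kappa\cup\rho,\qquad p(\partial f_i)=\lambda\cup\rho,
\end{equation}
where $\lambda$ and $\rho$ are the arcs complementary to $\kappa$ in the two staircase curves. By Lemma~\ref{lem:polygons}, the three arcs meet only at their two ends. The relative interior of $\kappa$ contains the origin $p(st)$, which cannot be interior to $F_i$ because $F_i$ lies in the nonnegative quadrant. Hence $\kappa$ meets $F_i$ only at its ends.

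Now assemble a surface from the bottom up. The polygon $F_0\times\{0\}$ and the band $p(C_1)\times[0,1]$ form a disk. Suppose we have an embedded disk with boundary $p(C_i)\times\{i\}$, otherwise lying below height $i$. If $i<m$, then $F_i\times\{i\}$ meets it exactly in the boundary arc $\lambda\times\{i\}$. Their union is a disk with boundary $p(C_{i+1})\times\{i\}$, to which we attach the band $p(C_{i+1})\times[i,i+1]$. When $i=m$, the polygon $F_m\times\{m\}$ closes the disk to an embedded sphere. The solid it bounds has cross-section $Q_i$ between heights $i-1$ and $i$, so it is $P$.

A vertex $w$ of $H$ contributes one rectangle to each of a consecutive run of bands, and successive rectangles share a segment. Together they form a simple polygon, the \emph{wall} $W_w$. The walls and the polygons $F_i\times\{i\}$ lie in distinct planes, so they are the faces of $P$. The horizontal edges of $P$ are the sides of the polygons $F_i\times\{i\}$. The vertical edges are the segments $p(e)\times[j,k]$, one for each edge $e$ of $H$, where $f_j$ and $f_k$ are the faces at $e$. So the vertices are the points $(p(e),i)$ with $e$ on $\partial f_i$, each has one edge parallel to each axis, and the adjacencies are those in~($*$).
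\end{proof}

For example, let $H$ be the hexagon $s\,y_1x_1y_2x_2\,t$ with the chord $y_1x_2$, and let $f_0$ be the hexagonal face. Then $Q_2=[0,2]^2$ and $Q_1=Q_2\setminus(1,2]^2$. The stack is a cube with a notch in one of its lower corners, and $F_1$ is the ceiling of the notch.

\medskip\noindent\emph{Proof of Theorem~\ref{thm:xyz}.}
Assume condition 1, and construct $P$ by Corollary~\ref{cor:sweep} and Lemma~\ref{lem:stack}. Vertices of $P$ on one axis-parallel line correspond to triangles of $\Delta$ with two common vertices. Since $\Delta$ is simple there are at most two such triangles, so $P$ is an $xyz$ polyhedron. The faces of $G$ in each color class partition its vertices and have at least four vertices each. So each class has at most $n/4$ members, which gives the bound on the coordinates.

In any simple orthogonal polyhedron, the intersection of two faces is a union of disjoint collinear edges. Two such edges would put four vertices on an axis-parallel line, so 2 implies~3.

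Assume 3. The graph is cubic and planar, and it is 2-connected because its faces are simple polygons. Each face alternates between two edge directions and so has even length; hence the graph is bipartite. No two faces share two edges, so there is no two-edge cut, and the graph is 3-connected.\qed

\section*{Appendix III: Characterization of corner polyhedra}

We keep the notation of Appendices I and~II. Adjacent triangles of $\Delta$ show the classes $X,Y,Z$ in opposite rotational orders, so the rotational order of a triangle determines whether it is white or black. This is why the three faces just inside a separating triangle have one color. It also gives:
\begin{itemize}
\item[(C)] Along a cycle of $H$, the triangles on a fixed side of its edges alternate in color.
\end{itemize}
Each edge of $H$ has a black triangle on one side and a white triangle on the other. Let $\Dir$ be $D$ with each edge directed from the black side to the white side.

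\begin{lemma}\label{lem:exits}
If every separating triangle of $\Delta$ is odd, then every nonempty set of nonterminals has at least two exits in $\Dir$.
\end{lemma}

\begin{proof}
Suppose $S$ is such a set with at most one exit. Passing to a component, we may assume $S$ is connected in $D$. The terminals are adjacent, so they lie in one component $T$ of $D-S$. The complement of $T$ is connected, so the edges of $H$ between $S$ and $T$ form a cycle $C$.

By (C), every second edge of $C$ has its black triangle on the $S$ side. These edges give arcs from $S$ to $T$, so they all border the same face $f\in T$. Thus $f$ is adjacent in $\Delta$ to every vertex of $C$. The edges from $f$ to $C$ cut the $T$ side of $C$ into regions, one for each edge $e$ of $C$, bounded by the 3-cycle $\gamma_e$ through $e$ and $f$. If $e$ is black on the $S$ side, its region is a single triangle of $\Delta$.

Both faces at $st$ belong to $T$, so $st$ passes through the interior of one of the regions. That region contains the root and is not a single triangle, so its edge $e$ is white on the $S$ side. Now $\gamma_e$ has $s$ or $t$ strictly on the root side. On its other side it has the remaining vertices of $C$ and the white triangle at $e$. So $\gamma_e$ is an even separating triangle, a contradiction.
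\end{proof}

\begin{lemma}\label{lem:up}
If every nonterminal of the sweep has an earlier and a later out-neighbor in $\Dir$, then $P$ is a corner polyhedron with hidden vertex $h$.
\end{lemma}

\begin{proof}
Traverse $C_j$ along $\Pi_j$ and then from $t$ to $s$. This last edge runs from $Y$ to $X$ and has the white root on the side of the earlier faces. By (C), an edge of $C_j$ has its white triangle on the earlier side exactly when it runs from $Y$ to $X$.

Let $0<i<m$. An arc from $f_i$ to an earlier face therefore crosses an edge of $L_i$ running from some $y\in Y$ to some $x\in X$. An arc from $f_i$ to a later face crosses an edge of $R_i$ running from some $x'\in X$ to some $y'\in Y$. Here $x'$ is $u_i$ or an inner vertex of $R_i$, and $x$ is $v_i$ or an inner vertex of $L_i$, so $c(x')<c(x)$ by (A) and~(B). Symmetrically, $c(y')<c(y)$. The point $p(xy)$ of $Q_i$ is thus strictly above and to the right of the corner $p(x'y')\ne(0,0)$ of $Q_{i+1}$, and so it lies outside $Q_{i+1}$.

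By~\eqref{eq:theta}, one of $Q_i$, $Q_{i+1}$, $F_i$ is the union of the other two. We have just excluded $Q_{i+1}$, and $F_i$ misses the origin. Hence $Q_{i+1}\subset Q_i$, and the face at height $i$ points up. So does the top face, and all walls except $W_s$ and $W_t$ point in positive directions. The back faces are $W_s$, $W_t$ and the bottom face, which meet at $h$.
\end{proof}

For the converse we cannot assume 3-connectivity, so in the next two lemmas the dual $\Delta$ may have parallel edges.

\begin{lemma}\label{lem:cover}
The dual of the graph of a corner polyhedron $P$ has a cycle cover rooted at the triangle dual to the hidden vertex.
\end{lemma}

\begin{proof}
Since $P$ is bounded, it has one back face perpendicular to each axis. Put these faces in the coordinate planes, so that the hidden vertex $h$ is the origin. A generic line directed along a positive coordinate direction can enter $P$ only through a back face. So $P$ lies in the nonnegative orthant and contains, with each point, the box between that point and the origin.

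Let $P^+$ be $P$ together with all points that have a nonpositive coordinate. This set is closed under decreasing any coordinate. Its boundary is that of $P$ with each back face replaced by its complement in its quadrant. Thus $h$ disappears, its three edges are replaced by rays along the axes, and all other vertices, edges and faces remain. At a vertex of $P^+$ at most one face angle is reflex, since two faces with reflex angles would cross. If none is reflex, $P^+$ fills 1 or 7 of the octants at the vertex. Otherwise it fills 3 or~5, and we call the vertex a \emph{saddle}.

Consider an edge of $P^+$, say a vertical one. Horizontal sections of $P^+$ fill 1 or 3 of the quadrants around it. Just beyond either end they fill an even number, and they shrink as the height increases. In the first case the upper end has $1+0$ octants and the lower end $1+2$ or $1+4$. In the second case the upper end has $3+0$ or $3+2$ and the lower end $3+4$. So each bounded edge has exactly one saddle end. The rays fall under the second case, so the neighbors of $h$ are not saddles. Therefore the saddles are exactly the white vertices other than $h$.

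For each saddle, select the edge of its dual triangle that joins the two faces with right angles there. A face with $2k$ corners has $k+2$ right angles, and if it is not a back face then its $k$ black corners account for $k$ of them. So each non-root vertex of $\Delta$ meets exactly two selected edges. If $\Delta$ has $N$ vertices, it has $N-3$ non-root vertices and $N-3$ non-root white triangles. Hence no ends of selected edges remain for the root vertices.
\end{proof}

\begin{lemma}\label{lem:count}
If $\Delta$ has a rooted cycle cover, then it has no parallel edges and no even separating triangle.
\end{lemma}

\begin{proof}
Let $\gamma$ be a cycle of length $\ell$. Suppose it has $k$ vertices strictly inside, $a$ white and $b$ black triangles inside, and $r$ edges whose inside triangle is white. Euler's formula and a count of the inside edges give
\[
a+b=2k+\ell-2,\qquad 3a-r=3b-(\ell-r).
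\]
The white triangles inside supply $a$ cover edges, with $2a$ ends. Exactly $2k$ of these ends are strictly inside $\gamma$. Each of these triangles that has an edge on $\gamma$ supplies at least one end on $\gamma$.

If $\ell=2$, the equations force $r=1$ and $a=k$, giving $2k\ge 2k+1$. So $\Delta$ is simple. If $\gamma$ is an even separating triangle, then $r=3$ and $a=k+1$. The three white triangles along $\gamma$ are distinct because $\Delta$ is simple, giving $2k+2\ge 2k+3$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:corner}.}
The graph of a corner polyhedron is cubic, bipartite, planar and 2-connected, as in the proof of Theorem~\ref{thm:xyz}. By Lemmas \ref{lem:cover} and~\ref{lem:count} its dual has a rooted cycle cover and is simple, so the graph is 3-connected. Thus 1 implies~2. Lemma~\ref{lem:count} shows that 2 implies~3. Under condition 3, Lemmas \ref{lem:exits} and~\ref{lem:order} give a sweep to which Lemma~\ref{lem:up} applies, proving~1. A 4-connected dual has no separating triangles, which gives the last statement.\qed

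\section*{Appendix IV: Characterization of simple orthogonal polyhedra}

In a 2-connected cubic plane multigraph, call two vertices \emph{twins} if they lie on the same three faces.

\begin{lemma}\label{lem:twins}
Vertices $u$ and $v$ are twins if and only if deleting them leaves more than two components.
\end{lemma}

\begin{proof}
If they are twins, join them by a curve through each of the three faces. The curves cut the sphere into three regions, each containing an edge at $u$ and hence a component. Conversely, every component is attached to $u$ by 2-connectivity. If there are more than two, the three edges at $u$ lead into different components, so each face cycle through $u$ must also pass through $v$.
\end{proof}

In particular, being twins does not depend on the embedding. Call a 2-connected cubic multigraph \emph{good} if it is planar and bipartite and has no twins. A 3-edge-connected cubic multigraph is either the triple edge, which has twins, or a simple 3-connected graph. So it is good exactly when it is bipartite and polyhedral.

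We also need a congruence. For any vertex set $U$ of a bipartite cubic multigraph, the numbers of edges leaving $U$ from its white and from its black vertices are equal modulo~3, as one sees by counting the edges within $U$ from either color. Hence there are no bridges, and the two ends of a two-edge cut on the same side have different colors.

Let $\{u_1u_2,v_1v_2\}$ be a two-edge cut in a 2-connected cubic multigraph $G$, with $u_j$ and $v_j$ on side $j$. \emph{Splitting} $G$ at this cut gives two 2-connected cubic multigraphs $G_1$ and $G_2$, where $G_j$ is side $j$ together with a new edge $u_jv_j$.

\begin{lemma}\label{lem:split}
$G$ is good if and only if $G_1$ and $G_2$ are.
\end{lemma}

\begin{proof}
Each $G_j$ is a minor of $G$, and a 2-coloring of $G$ restricts to one of $G_j$ by the congruence. Conversely, embeddings and 2-colorings of $G_1$ and $G_2$ combine to give ones of $G$. In an embedding of $G$, the two cut edges border the same two faces, and every other face lies on one side. The faces of $G_j$ are these two, shortened, and those on side $j$. So vertices on different sides are never twins, and vertices on side $j$ are twins in $G$ exactly when they are twins in $G_j$.
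\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:simple}.}
We show that each condition holds exactly when $G$ is good.

A split expresses $G$ as $G_1$ and $G_2$ glued along their new edges to the 4-cycle $u_1u_2v_2v_1$. Split repeatedly until all the cubic pieces are 3-edge-connected, and merge adjacent cycles, which keeps their lengths even. The result is the decomposition into triconnected components~\cite{HT73}. By Lemma~\ref{lem:split}, condition 1 is therefore equivalent to goodness.

A graph satisfying condition 2 is connected, since otherwise deleting two adjacent vertices would leave at least three components. It is bridgeless and cubic, hence 2-connected. By Lemma~\ref{lem:twins}, condition 2 is equivalent to goodness.

The graph of a simple orthogonal polyhedron is cubic, bipartite, planar and 2-connected. It has no twins, because the planes of the three faces at a vertex determine that vertex. So condition 3 implies goodness.

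It remains to realize a good graph $G$, which we do by induction on its size. If $G$ has no two-edge cut, apply Theorem~\ref{thm:xyz}. Otherwise split it at a cut whose side~2 is as small as possible. Then $G_2$ has no two-edge cut. Indeed, such a cut would have a side containing at most one of $u_2,v_2$, and this would be a smaller side of a two-edge cut of $G$. By Lemma~\ref{lem:split} and induction, $G_1$ has a realization $P_1$.

Realize $G_2$ as a stack $P_2$ by Lemma~\ref{lem:stack}, choosing $h$ and naming the color classes so that $st$ is dual to $u_2v_2$. Then $P_2$ lies in the wedge $x,y\ge0$. It meets the boundary of this wedge exactly in the disk $W_s\cup W_t$, and the $z$-axis exactly in the edge $u_2v_2$.

Near the midpoint of $u_1v_1$, the boundary of $P_1$ also coincides with that of a right-angled wedge, solid or empty. Place a small similar copy of $P_2$ in this neighborhood, matching the two wedges, with $u_1,u_2,v_2,v_1$ in that order along the edge. The two boundary spheres meet exactly in the disk $W_s\cup W_t$, so deleting its interior from their union leaves an embedded sphere. The two faces at $u_1v_1$ each acquire a notch and remain simple polygons. The edges $u_1v_1$ and $u_2v_2$ are replaced by $u_1u_2$ and $v_2v_1$ on the same line, and all other edges remain. The result is a simple orthogonal polyhedron with graph $G$.\qed

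\section*{Appendix V: Running time}

\emph{Proof of Theorem~\ref{thm:alg}.}
A planar embedding takes linear time~\cite{HT74}. So does the 3-coloring, which propagates from triangle to triangle of $\Delta$. For an $xyz$ polyhedron, the sweep is an $st$-numbering of a 2-connected graph with adjacent terminals, which takes linear time~\cite{ET}.

For a corner polyhedron we use the following special case of the low-high order algorithm of Georgiadis and Tarjan~\cite{GT}. Suppose every vertex of a digraph is reachable from a vertex $r$, and no vertex other than $r$ lies on all paths from $r$ to a different vertex. Then in linear time one can order the vertices, with $r$ first, so that every other vertex either receives an arc from $r$ or receives arcs from both an earlier and a later vertex.

Reverse $\Dir$ and add a vertex $r$ with arcs to the two terminals. For $f\in Z$, the set of vertices other than $f$ that cannot be reached from $r$ while avoiding $f$ contains no terminal and has no exit in $\Dir$ except possibly $f$. By Lemma~\ref{lem:exits} it is empty, so the algorithm applies. In the resulting order, each nonterminal has an earlier and a later out-neighbor in $\Dir$, so the first and last vertices of $Z$ are the terminals. After reversal if necessary, this is the sweep required by Lemma~\ref{lem:up}.

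Given the sweep, store the current path $\Pi_i$ and the two coordinate lists as doubly linked lists. Scanning $\partial f_i$ identifies $L_i$ and $R_i$. The two insertion points are $u_i$ or its predecessor on $\Pi_i$, and $v_i$ or its successor. So step $i$ takes time proportional to the length of $\partial f_i$, and these lengths sum to $n$ by~($*$). One final pass over the lists gives the coordinates.\qed

\end{document}
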